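\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\RR{\mathcal R}
\def\PP{\mathcal P}
\def\LL{\mathcal L}
\def\WW{\mathcal W}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Interlacement versus o-minimality]{Pencils of solutions of definable ODEs:
interlacement versus o-minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y'=F(x,y)$ be a system of two ODEs definable in an arbitrary o-minimal
expansion of the real field. The pencil of a non-oscillating solution consists
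of the solutions which enter all its definable neighborhoods. We prove that
either the members of a pencil are pairwise interlaced, or they are all definable
in an o-minimal structure, which does not depend on the system. In the
polynomially bounded case, we prove that a non-oscillating solution and any
solution having flat contact with it are either interlaced or both definable in
that structure. This removes the regular separation hypothesis from a theorem of
O.~Le Gal, M.~Matusinski and F.~Sanz S\'anchez, and replaces the Hardy field in
its conclusion by an o-minimal structure.
\end{abstract}

\maketitle

\section{Introduction.}

Fix an o-minimal expansion $\RR$ of the real field. Unless another structure is
named, \emph{definable} means definable in $\RR$ with parameters. Our object of
study is a system
\begin{equation}\label{SF}\tag{$S_F$}
y_1'=f_1(x,y_1,y_2),\qquad y_2'=f_2(x,y_1,y_2),
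\end{equation}
where $F=(f_1,f_2)$ is a definable $C^1$ map on an open set
$\Omega\subset\R\times\R^2$. Solutions are germs at $+\infty$; the substitution
$x\mapsto1/x$ translates everything to germs at $0^+$. A solution \emph{lies in}
a set $X\subset\R^3$ if its graph is contained in $X$ for large $x$, and it is
definable in a structure if one of its representatives is.

One expects that two solutions can oscillate with respect to each other only by
twisting. F.~Cano, R.~Moussu and F.~Sanz \cite{CMS1,CMS2} proved that a pencil of
non-oscillating trajectories of an analytic vector field in dimension three is
either interlaced or separated. O.~Le Gal, F.~Sanz and P.~Speissegger \cite{LSS1}
showed that, when \eqref{SF} is linear, its solutions either are pairwise
interlaced or generate an o-minimal expansion of $\RR$. In \cite{LSS2} they
proved that each single trajectory of an interlaced non-oscillating analytic
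pencil is o-minimal, and left open the case of separated pencils. The closest
earlier result on nonlinear definable systems is due to O.~Le Gal, M.~Matusinski
and F.~Sanz S\'anchez \cite{LMS}. To recall it, we need some terminology.

\begin{definition}
Let $\g,\delta$ be distinct solutions of \eqref{SF}.
\begin{enumerate}
\item They are \emph{interlaced} if a continuous argument of $\delta-\g$ tends to
$+\infty$ or to $-\infty$. They have \emph{flat contact} if $\delta-\g$ is
\emph{flat}, that is, $O(x^{-n})$ for all $n$.
\item $\g$ is \emph{non-oscillating} if, for every definable $X\subset\R^3$, it
lies in $X$ or in $\R^3\setminus X$. It has \emph{regular separation} if each
germ $|f(x,\g(x))|$, with $f$ definable, is zero or bounded below by some
$x^{-n}$.
\item If $\g$ is non-oscillating, its \emph{pencil} $\PP(\g)$ is the set of
solutions which lie in every definable open set in which $\g$ lies.
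\end{enumerate}
\end{definition}

The main theorem of \cite{LMS} assumes that $\RR$ is polynomially bounded, that
$\g$ has regular separation and that $\delta$ has flat contact with $\g$. It
concludes that either $\g,\delta$ are interlaced, or the ring
$\mathcal F(x,\g,\delta)$ of germs $f(x,\g(x),\delta(x))$, with $f$ definable, is
a Hardy field. Our main result is the following.

\begin{theorem}\label{th:main}
Every o-minimal expansion $\RR$ of the real field has an o-minimal expansion
$\RR^*$ with the following property. For any non-oscillating solution $\g$ of
any system \eqref{SF} definable in $\RR$, either any two distinct members of
$\PP(\g)$ are interlaced, or all the members of $\PP(\g)$ are definable in
$\RR^*$.
\end{theorem}

The two cases are exclusive unless $\PP(\g)=\{\g\}$. Theorem \ref{th:main}
contains the theorem of \cite{LMS}. Indeed, regular separation applied to
characteristic functions shows that $\g$ is non-oscillating. Applied to the
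distance to the complement of an open set, it shows that any solution having flat
contact with $\g$ belongs to $\PP(\g)$. Finally, $\mathcal F(x,\g,\delta)$ is a
Hardy field when $\g,\delta$ are definable in $\RR^*$.

Without regular separation, flat contact does not force two solutions into the
same pencil. Nevertheless, that hypothesis can be removed in the setting of
\cite{LMS} too.

\begin{theorem}\label{th:flat}
Assume that $\RR$ is polynomially bounded. Let $\g$ be a non-oscillating solution
of \eqref{SF}, and let $\delta\ne\g$ be any solution having flat contact with
$\g$. Then either $\g$ and $\delta$ are interlaced, or both are definable in
$\RR^*$.
\end{theorem}

Polynomial boundedness is needed here (Example \ref{ex}). Non-oscillation of $\g$
is necessary for $\mathcal F(x,\g,\delta)$ to be a Hardy field. We do not decide
whether, in this setting, two oscillating solutions with flat contact must be
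interlaced.

After the preliminaries of Section \ref{sec:prelim}, we reduce Theorem
\ref{th:main} to three propositions in Section \ref{sec:proof}. The first one is
proved in Section \ref{sec:omin}. We follow the induction of Khovanskii
\cite{Kh}, with a degree computation in codimension two in place of Rolle's
theorem, and conclude by the theorem of the complement \cite{W,KM}. The second one
(Section \ref{sec:potential}) concerns linear equations at the threshold of
oscillation. Its proof is guided by the analysis of gaps and of the cuts $\lambda$
and $\omega$ by M.~Aschenbrenner, L.~van den Dries and J.~van der Hoeven
\cite{ADH,ADH2}. The third one (Section \ref{sec:sturm}) rests on the classical
method of lower and upper solutions \cite{DH}. Section \ref{sec:flat} contains
the proof of Theorem \ref{th:flat} and an application to analytic vector fields.

\section{Preliminary properties.}\label{sec:prelim}

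We use \cite{DM} for o-minimal geometry. For germs, $a\prec b$, $a\preceq b$,
$a\asymp b$ and $a\sim b$ mean $a=o(b)$, $a=O(b)$, $a\preceq b\preceq a$ and
$a/b\to1$. We put $a^\dagger=a'/a$, and we denote partial derivatives by
subscripts. A germ has an \emph{ultimate sign} if it is positive, zero or
negative. We write $\xi=\partial_x+f_1\partial_{y_1}+f_2\partial_{y_2}$.
L'H\^opital's rule in Hardy fields is used without mention.

\subsection{Fields of germs.}
Let $H$ be the Hardy field of definable germs, and
$\LL=\{\ell\in H:\ell\to+\infty\}$. Let $\RR_1$ be the Pfaffian closure of $\RR$
\cite{Sp}. It is o-minimal, and it defines every solution on an open interval of
a scalar equation $u'=f(x,u)$, where $f$ is $C^1$ on an open set and definable in
$\RR_1$.

We say that $Q\in H$ \emph{generates oscillation} if the solutions of $y''+Qy=0$
have arbitrarily large zeros. By Sturm's theory \cite[Chapter XI]{Ha}, this fails
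if and only if $z'+z^2+Q=0$ has a solution near $+\infty$, and also if and only
if $z'+z^2+Q\le0$ has one. A solution $z$ of the equation is definable in
$\RR_1$, so the germs $f(x,z(x))$, with $f$ definable, form a Hardy field $K$. We
call such a $K$ a \emph{base field}. The field $H$ itself is one.

A set or function is \emph{$K$-definable} if it is obtained from a definable one
by substituting elements of $K$, viewed as functions of $x$, for some variables.
It is then definable in $\RR_1$. Such sets admit $K$-definable $C^N$ cell
decompositions for large $x$. Non-oscillation \emph{over $K$} is defined with
$K$-definable sets.

If $\g$ is non-oscillating over $K$, the germs $f(x,\g(x))$, with $f$
$K$-definable, form a Hardy field $K\gen\g$. It is an elementary extension of $K$
and of $\RR$, in which a formula holds when it holds for large $x$ (compare
\cite[\S5]{DMM}). Angle brackets always denote definable closure, and
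\emph{rank} and \emph{basis} refer to this closure operation. The \emph{rank of
$\g$ over $K$} is that of $K\gen\g$ over $K$; when $K$ is not mentioned, $K=H$.

If the rank is $2$, every $K$-definable cell in which $\g$ lies is open. We then
view the elements of $K\gen\g$ as functions on such cells. The derivation becomes
$\xi$, and any basis gives, together with $x$, coordinates on such a cell. If
$\g$ has rank $2$ over $H$, all the members of $\PP(\g)$ lie in the same
definable sets. They therefore have the same pencil and isomorphic fields.

We call $u\in H\gen\g$ a \emph{generator} if $(u,u')$ is a basis over $H$. Then
$u''=G(x,u,u')$ for a definable function $G(x,u,v)$, and we set
\[
R_u(s)=s'+s^2-G_vs-G_u,\qquad Q_u=\tfrac12(G_v)'-\tfrac14G_v^2-G_u .
\]
Thus $R_u$ is the Riccati operator of the variational equation
$\eta''=G_v\eta'+G_u\eta$, and
\begin{equation}\label{eq:RQ}
R_u(z+G_v/2)=z'+z^2+Q_u .
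\end{equation}

Gronwall's inequality gives the following principle.

\begin{lemma}\label{lem:sign}
Let $w$ be continuous on an interval. Suppose that, near each of its zeros, $w$
is $C^1$ and $w'=n+O(|w|)$ with $n\ge0$. Then $\operatorname{sign}w$ is
nondecreasing. With $n\le0$ instead, it is nonincreasing.
\end{lemma}

Part (a) of the next lemma adapts an argument of \cite[\S2]{LMS}.

\begin{lemma}\label{lem:basic}
Let $\g$ be a solution of a definable system and $K$ a base field.
\begin{enumerate}
\item[(a)] If $\g_1-b$ has an ultimate sign for every $b\in K$, then $\g$ is
non-oscillating over $K$.
\item[(b)] Let $\g$ be non-oscillating over $K$. If its rank over $K$ is at most
$1$, or if some $u\in K\gen\g\setminus K$ satisfies $u'\in K\gen u$, then $\g$ is
definable in $\RR_1$.
\item[(c)] If $\g$ is non-oscillating and $H\gen\g$ has a generator, then $\g$ is
non-oscillating over $K$.
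\end{enumerate}
\end{lemma}

\begin{proof}
(a) The graph of $\g_1$ lies in one cell of any $K$-definable decomposition of
the plane. It suffices to show that $w=\g_2-\psi(x,\g_1)$ has an ultimate sign
for each $K$-definable $\psi$. We may take $\psi$ of class $C^1$ near that graph,
and independent of $y_1$ if $\g_1\in K$. If the curve $(\g_1,\psi(x,\g_1))$ lies
outside $\Omega$, then $w$ has no large zero. Otherwise it lies in $\Omega$, and
the value $n$ of $\xi(y_2-\psi)$ along it has an ultimate sign. Lemma
\ref{lem:sign} applies.

(b) An element $u\notin K$ with $u'\in K\gen u$ solves a scalar $K$-definable
$C^1$ equation, so it is definable in $\RR_1$. This settles rank $1$. In rank
$2$, complete $u$ to a basis $(u,v)$. Then $v$ solves a scalar equation
$v'=g(x,u(x),v)$ definable in $\RR_1$.

(c) Let $u$ be a generator and $b\in K\setminus H$. Then $K=H\gen b$, so
$b'=f(x,b)$ with $f:\R^2\to\R$ definable. At the zeros of $u-b$, the derivative
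$(u-b)'=u'-f(x,u)$ ultimately has a fixed nonzero sign. Hence $u-b$ has an
ultimate sign. Apply (a) to the solution $(u,u')$ of $u'=v$, $v'=G$.
\end{proof}

\begin{lemma}\label{lem:pert}
Let $z$ belong to a Hardy field containing $H$, and let $\ell\in\LL$. There is
$\tilde z\in z+H$ with $\tilde z'+\tilde z^2\le z'+z^2-\ell'^2/\ell^4$. In
particular, if $Q\in H$ does not generate oscillation, neither does
$Q+\ell'^2/\ell^4$.
\end{lemma}

\begin{proof}
The logarithmic derivatives of $\ell'\ell^{-3/2}$ and $\ell'\ell^{-2}$ differ by
$\ell^\dagger/2$. So one of these germs, say $\eta$, satisfies
$|\eta^\dagger+2z|\ge\ell^\dagger/4$. Replacing $z$ by $z\pm\eta$ adds
$\pm\eta(\eta^\dagger+2z)+\eta^2$ to $z'+z^2$. For the right sign, this is at most
$-\eta\ell^\dagger/5\le-\ell'^2/\ell^4$.
\end{proof}

\begin{lemma}\label{lem:mv}
Let $A\subset E$ be elementary extensions of $\RR$, let $t\in E$, and let
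$\rho\in E$ be positive with $[t-\rho,t+\rho]\cap A=\emptyset$. If $f$ is
$A$-definable and $|f(t)|\le M\in A$, then $|f_t(t)|\le2M/\rho$.
\end{lemma}

\begin{proof}
On this interval $f$ is $C^1$, $|f|\le M$ and $|f_t|$ is monotone. Apply the mean
value theorem on a half where $|f_t|\ge|f_t(t)|$.
\end{proof}

\subsection{Cells and interlacement.}
Let $U$ be an open cell in the space $(x,u,v)$, with base $B$ in the plane
$(x,u)$, and let $\zeta$ be a vector field on $U$. We say that $U$ is
\emph{adapted to $\zeta$} if, for each compact $Y\subset U$, there are $C^1$
functions $f<g$ on $B$, with graphs in $U$, such that:
\begin{itemize}
\item $f<v<g$ on $Y$;
\item over the projection of $Y$, the function $\zeta(v-f)$ has constant sign
(possibly zero) on the graph of $f$, and so has $\zeta(v-g)$ on the graph of $g$.
\end{itemize}
To \emph{truncate} a function on $U$ then means to replace its argument $v$ by
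$\max(f,\min(v,g))$.

\begin{lemma}\label{lem:cell}
Let a solution of rank $2$ over $K$ lie in a $K$-definable set $X$, and let
$\zeta$ be a $K$-definable vector field on $X$. Then the solution lies in a
$K$-definable open cell $U\subset X$ adapted to $\zeta$.
\end{lemma}

\begin{proof}
Take an open $C^1$ cell $U\subset X$ in which the solution lies. Take a
$K$-definable $C^1$ function $w:U\to(0,1)$ which is an increasing diffeomorphism
on each fiber over $B$. There is a $K$-definable function $\eps>0$ on $B$ such
that, in each fiber, $\zeta w$ has constant sign on $\{w<\eps\}$ and on
$\{w>1-\eps\}$. After shrinking $B$, the function $\eps$ is continuous and these
two signs do not depend on the fiber. Take for $f,g$ the levels $w=c$ and
$w=1-c$, with $c>0$ small.
\end{proof}

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item[(a)] Let $U\subset\R^3$ be a definable open cell. Let $\phi:U\to\R^2$ be
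definable, continuous, and injective on each slice $U_x$. Two disjoint curves
lying in $U$ are interlaced if and only if their images by $\phi$ are.
\item[(b)] Let $\g$ have rank $2$ and $\delta,\hat\delta\in\PP(\g)$. If
$w(x,\delta)-w(x,\hat\delta)$ has no ultimate sign for some $w\in H\gen\g$, then
$\delta$ and $\hat\delta$ are interlaced.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $C=\{(x,p,q):p,q\in U_x,\ p\ne q\}$ has the homotopy type of a circle.
The directions $\alpha,\beta:C\to\mathbb S^1$ of $p-q$ and of
$\phi(x,p)-\phi(x,q)$ both induce isomorphisms of fundamental groups. So one of
the definable maps $\beta\alpha^{\pm1}$ has a continuous argument. This argument
is bounded, since $C$ is a finite union of connected sets on each of which the
map omits a value.

(b) We have $w'\notin H\gen w$, since distinct solutions of a scalar $C^1$
equation do not meet. So $w$ is a generator. With
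$d=w(x,\delta)-w(x,\hat\delta)$, the vector $(d,d')$ does not vanish. It meets
the vertical axis infinitely often, always crossing it clockwise, so it spirals.
Apply (a) to $\phi=(w,\xi w)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}.}\label{sec:proof}

\subsection{Three propositions.}

\begin{definition}
A non-oscillating solution $\g$ is \emph{twisted} if it has rank $2$, every
$u\in H\gen\g\setminus H$ is a generator, and $z'+z^2+Q_u>0$ for all such $u$,
all base fields $K$ and all $z\in K\gen\g$.
\end{definition}

The last condition makes sense by Lemma \ref{lem:basic}(c).

\begin{proposition}\label{prop:A}
There is an o-minimal expansion $\RR^*$ of $\RR_1$ which defines every
non-oscillating, non-twisted solution of every definable system.
\end{proposition}

\begin{proposition}\label{prop:B}
Let $\g$ be twisted. Assume that
\begin{equation}\label{eq:slow}
\text{every element of $H\gen\g$ tending to $+\infty$ is bounded below by an
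element of $\LL$.}
\end{equation}
Then $Q_u\ge Q_0$ for some generator $u$ and some $Q_0\in H$ which generates
oscillation.
\end{proposition}

\begin{proposition}\label{prop:C}
Let $\g$ have rank $2$. If $Q_u\ge Q_0$ for some generator $u$ and some $Q_0\in H$
which generates oscillation, then any two distinct members of $\PP(\g)$ are
interlaced.
\end{proposition}

For a matrix $A=(a_{ij})$, put $T_A(r)=r'+a_{12}r^2+(a_{11}-a_{22})r-a_{21}$. The
slope $r$ of a solution of $\eta'=A\eta$ satisfies $T_A(r)=0$. Let
$\delta=(u,v)$ be twisted and $A=D_yF(x,\delta)$. Eliminating $\eta_2$ from the
variational system gives $R_u(a_{11}+a_{12}r)=a_{12}T_A(r)$. Hence
\begin{equation}\label{eq:T}
a_{12}T_A(r)>0\quad\text{for every base field $K$ and every $r\in K\gen\delta$.}
\end{equation}

\subsection{The proof.}
We deduce Theorem \ref{th:main} from the propositions, according to the rank of
$\g$.

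\medskip\noindent\textbf{Rank 2.}
Put $E=H\gen\g$ and assume first \eqref{eq:slow}. If some member of $\PP(\g)$ is
twisted, Propositions \ref{prop:B} and \ref{prop:C} apply to it. Otherwise
Proposition \ref{prop:A} applies to every member.

In general we change the independent variable. There is $w\in E$ tending to
$+\infty$ such that every element of $E$ tending to $+\infty$ is bounded below by
$\ell(w)$ for some $\ell\in\LL$. Otherwise, we find $w_0,\dots,w_3\in E$ tending
to $+\infty$ with $w_i>\R\gen{w_{i+1}}$. The members of a definable family of
functions are ultimately bounded by a single definable function
\cite[4.18]{DM}. Thus $\R\gen t$ is cofinal in $A\gen t$ whenever $A$ is an
elementary extension of $\RR$ and $t>A$. By descending induction,
$w_i>\R\gen{w_{i+1},\dots,w_3}$. This is impossible, since $E$ has rank $3$ over
$\R$.

If \eqref{eq:slow} fails, then $w\notin H$. Complete it to a basis $(w,z)$ over
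$H$. On a cell in which $\g$ lies, $(w,x,z)$ are $C^2$ coordinates and $\xi w>0$.
The members of $\PP(\g)$ thus become members of a rank $2$ pencil of the
definable system
\[
dx/dw=1/\xi w,\qquad dz/dw=\xi z/\xi w,
\]
and this pencil satisfies \eqref{eq:slow}. Definability in $\RR^*$ is unaffected
by the change. If $\delta,\hat\delta$ become interlaced, then the difference of
the inverse functions of $w(x,\delta)$ and $w(x,\hat\delta)$ has no ultimate
sign. Neither has $w(x,\delta)-w(x,\hat\delta)$, so $\delta,\hat\delta$ are
interlaced by Lemma \ref{lem:inv}(b).

\medskip\noindent\textbf{Rank 1.}
After a definable $C^2$ change of the coordinates $y$ near $\g$, we have
$\g=(u_0,0)$ with $u_0\notin H$. Then $f_2(x,y_1,0)=0$ on an open cell in which
$u_0$ lies. Let $\delta=(u,v)\in\PP(\g)$. For $b\in H$, the germ $u-b$ has the
sign of $u_0-b$. So $\delta$ is non-oscillating, by Lemma \ref{lem:basic}(a).

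Put $M(x,y_1)=1+\max_{i,j}|\partial_{y_j}f_i(x,y_1,0)|$. The entries of $A=D_yF$
satisfy the open conditions $|a_{ij}|<M$ and $|a_{21}|<x^{-5}/M$ along $\g$,
hence along $\delta$. One of the germs $r=x^{-2}/M$, $r=x^{-3}/M$ of
$H\gen\delta$ satisfies $|r^\dagger+a_{11}-a_{22}|\ge1/(2x)$. Then
\[
T_A(\pm r)=\pm r(r^\dagger+a_{11}-a_{22})+O(rx^{-2})
\]
takes both signs. By \eqref{eq:T}, $\delta$ is not twisted, so it is definable in
$\RR^*$.

\medskip\noindent\textbf{Rank 0.}
By Lemma \ref{lem:inv}(a), we may make affine changes of $y$ with coefficients in
$H$. So let $\g=0$ and $A=D_yF(x,0)$. Replacing $y_1$ by $y_1+ky_2$, with $k$
constant or $k=x$, we arrange $a_{12}\ne0$. A linear change of $y_2$ then gives
\[
A=\begin{pmatrix}c&1\\-Q&c\end{pmatrix},\qquad c,Q\in H.
\]
Call a continuous matrix $\tilde A$ \emph{close} to $A$ if $\|\tilde A-A\|$ is
smaller than each positive element of $H$. For $\delta\in\PP(0)$, the matrix
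$D_yF(x,\delta)$ is close to $A$. The difference $\eps$ of two distinct members
of $\PP(0)$ solves $\eps'=\tilde A\eps$ with $\tilde A$ close to $A$. It can
therefore cross the vertical axis only clockwise. So either $\eps$ spirals
clockwise, or $\eps_1$ has no large zero and $r=\eps_2/\eps_1$ solves
$T_{\tilde A}(r)=0$.

Suppose that $Q$ generates oscillation and that the second case occurs. With
$e=x^{-5}/(1+Q^2)$, we get $r'+(1-e)r^2+Q-e\le0$. Put $\kappa=e'/(1-e)$ and
$z=(1-e)r+\kappa/2$. Then
\[
z'+z^2\le-(1-e)(Q-e)+\kappa'/2+\kappa^2/4\le-Q+x^{-4}.
\]
So $Q-x^{-4}$ does not generate oscillation, contrary to Lemma \ref{lem:pert}.
Hence all pairs are interlaced.

Suppose that $Q$ does not generate oscillation. By Lemma \ref{lem:pert}, some
element $z$ of a base field satisfies $z'+z^2+Q\le-x^{-4}$. Since
$z'\prec1+z^2$, we have $z^2\preceq1+|Q|$. Hence $T_{\tilde A}(z)<0$ whenever
$\tilde A$ is close to $A$. A nonzero $\delta\in\PP(0)$ can then cross the line
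of slope $z$ only counterclockwise. So it does not spiral clockwise, and
$\delta_1$ has no large zero. For $b\in H\setminus\{0\}$, the germ $\delta_1-b$
has the sign of $-b$. Thus $\delta$ is non-oscillating, and by \eqref{eq:T} it is
not twisted. It is definable in $\RR^*$. \qed

\section{O-minimality of non-twisted solutions.}\label{sec:omin}

\begin{definition}
A function $\varphi$ on an open interval $I$ is a \emph{Sturm function} if there
are an open cell $U\subset\R^3$ and functions $G\in C^4(U)$, $s\in C^1(U)$, all
definable in $\RR_1$, such that:
\begin{enumerate}
\item $\Gamma(x):=(x,\varphi(x),\varphi'(x))\in U$ and
$\varphi''(x)=G(\Gamma(x))$ for $x\in I$;
\item $R:=s_x+vs_u+Gs_v+s^2-G_vs-G_u\le0$ on $U$;
\item $U$ is adapted to $\partial_u+s\partial_v$.
\end{enumerate}
\end{definition}

Let $\g$ be non-oscillating, not twisted and not definable in $\RR_1$. By Lemma
\ref{lem:basic} and \eqref{eq:RQ}, there are a generator $u$, a base field $K$
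over which $\g$ has rank $2$, and $s\in K\gen\g$ with $R_u(s)\le0$. By Lemma
\ref{lem:cell}, $u$ is the germ of a Sturm function. So Proposition \ref{prop:A}
follows from the next theorem.

\begin{theorem}\label{th:sturm}
The expansion $\RR^*$ of $\RR_1$ by all Sturm functions is o-minimal.
\end{theorem}

\subsection{Intersections with a plane curve.}

\begin{lemma}\label{lem:two}
Let $\varphi$ be a Sturm function. Let $b$ be a $C^2$ function on an interval
contained in $I$, with graph in the base of $U$. Assume one of the following:
\begin{itemize}
\item $(x,b,b')$ is everywhere above $U$, or everywhere below $U$;
\item $(x,b,b')$ is everywhere in $U$ and $\rho=G(x,b,b')-b''$ has constant sign.
\end{itemize}
Then $\varphi-b$ vanishes identically or at most twice.
\end{lemma}

\begin{proof}
In the first case, $(\varphi-b)'$ has the same nonzero sign at all zeros, so
there is at most one. In the second case, the symmetry $(u,v)\mapsto(-u,-v)$
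allows us to assume $\rho\ge0$. Let $\varphi\not\equiv b$. If $\rho=0$, the zeros
of $\varphi-b$ are simple. If $\rho>0$, a multiple zero is a strict local minimum.
So, if there are three zeros, there are two zeros $x_0<x_1$ with $\varphi>b$ on
$(x_0,x_1)$.

Choose a compact $Y\subset U$ containing the $1$-jets of $\varphi$ and $b$ over
$[x_0,x_1]$, whose projection contains the region between their graphs. Take the
corresponding $f,g$, and let $\tilde s$ be the truncation of $s$. Define
continuous functions $\psi$ and $w$ by
\[
\psi_u=\tilde s(x,u,\psi),\qquad\psi(x,b(x))=b'(x),\qquad
w(x)=\varphi'(x)-\psi(x,\varphi(x)).
\]
By Lemma \ref{lem:sign}, the signs of $\psi-f$ and $g-\psi$ are monotone in
$u\in[b(x),\varphi(x)]$. If $w(x)=0$, both are positive at the two ends, hence on
the whole interval. So, for $x$ near a zero of $w$, the truncation plays no role
and $\psi$ is $C^1$.

For such $x$, set $n=G(x,u,\psi)-\psi_x-\psi\,s(x,u,\psi)$. Using
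$(\psi_x)_u=s_x+s_v\psi_x$, we find
\[
n_u=s_vn-R\ge s_vn,\qquad n(x,b(x))=\rho(x)\ge0 .
\]
Hence $n(x,\varphi(x))\ge0$. Moreover $w'=n(x,\varphi)+O(|w|)$, so the sign of $w$
is nondecreasing on $[x_0,x_1]$. As $w(x_0)\ge0\ge w(x_1)$, we get $w\equiv0$.
Then $\varphi$ and $b$ solve the same Cauchy problem for the Lipschitz equation
$y'=\psi(x,y)$, a contradiction.
\end{proof}

\subsection{Uniform finiteness.}
Let $\varphi_1,\dots,\varphi_k$ be Sturm functions, not necessarily distinct,
with data $I_j,U_j,G_j,\Gamma_j$. A \emph{$k$-family} of sets or functions is
obtained by substituting $\Gamma_1(t_1),\dots,\Gamma_k(t_k)$ for $3k$ of the
variables in a family definable in $\RR_1$. Its variables $(t,y)$ range over
$D=I_1\times\dots\times I_k\times\R^m$. Partial derivatives of $k$-families of
functions are again $k$-families, because
$\Gamma_j'=(1,\varphi_j',G_j\circ\Gamma_j)$.

We shall use the following fact about any o-minimal expansion of the real field:
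\begin{itemize}
\item[$(*)$] A definable set is the projection of a closed definable set in one
more variable. A closed definable set is, for each $N$, the zero set of a
definable $C^N$ function on the whole space.
\end{itemize}
The first assertion holds because cells are locally closed, and the second is
\cite[4.22]{DM}.

\begin{proposition}\label{prop:unif}
The number of connected components of the sets of a $k$-family is bounded.
\end{proposition}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being the o-minimality of $\RR_1$.
Put $n=k+m$.

\emph{Reduction to nondegenerate zeros.} By $(*)$, we may assume that the sets are
the zero sets of functions $\psi\ge0$ which come from a $C^4$ function definable
in $\RR_1$. Suppose that $\psi^{-1}(0)$ has at least $N$ components. Choose a
compact box in $D$ which meets $N$ of them. Add to $\psi$ a nonnegative
semialgebraic $C^4$ function vanishing exactly on the box, with the corners as
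new parameters. The zero set is now a union of $N$ disjoint nonempty compact
sets. For small $c\in\R^n$, the function $\psi-c\cdot(t,y)$ therefore has $N$
local minima. By Sard's theorem, they are nondegenerate for almost every $c$. So
it suffices to bound the number of nondegenerate zeros in the $k$-family
$\Phi=\nabla\psi-c$.

\emph{The zeros are counted by a degree.} In $\Phi$, replace $\Gamma_k(t_k)$ by a
free point $(x,u,v)\in U_k$ with $x\in I_k$. We obtain a $(k-1)$-family of $C^3$
maps $\hat\Phi:W\to\R^n$, where $W\subset\R^{n+2}$ is open and definable in
$\RR_1$. Let $\Delta$ be the determinant of the derivatives of $\hat\Phi$ along
the $n$ vector fields
\[
\partial_{t_1},\dots,\partial_{t_{k-1}},\quad
\partial_x+v\partial_u+G_k\partial_v,\quad
\partial_{y_1},\dots,\partial_{y_m}.
\]
These fields span the kernel of $\varpi=(du-v\,dx)\wedge(dv-G_k\,dx)$. So
$\Sigma=\{\hat\Phi=0,\ \Delta\ne0\}$ is a surface, oriented by $\varpi$. The
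nondegenerate zeros of $\Phi$ correspond to the zeros on $\Sigma$ of
\[
\Theta=(u-\varphi_k(x),\ v-\varphi_k'(x)).
\]
At such a zero $d\Theta_1\wedge d\Theta_2=\varpi$, so it is isolated and has index
$+1$.

By $(*)$, there is a $C^2$ function $\chi_0\ge0$ on $\R^{n+2}$, definable in
$\RR_1$, which is positive exactly on $W$ and tends to $0$ at infinity. Put
$\chi=\chi_0\Delta^2/(1+\Delta^2)$. Given finitely many zeros of $\Theta|_\Sigma$,
choose $\eps>0$ smaller than the values of $\chi$ at these zeros. By Sard's
theorem, we may take for $\eps$ a regular value of $\chi|_\Sigma$ which is not
attained at any zero of $\Theta|_\Sigma$. Then $\Sigma\cap\{\chi\ge\eps\}$ is a
compact oriented surface with boundary $C=\{\hat\Phi=0,\ \chi=\eps\}$. The number
of zeros in it is the total winding number of $\Theta$ along $C$.

\emph{Bound on the degree.} The maximal minors of the Jacobian matrix of
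$(\hat\Phi,\chi)$ give a $C^1$ vector field $\tau$, tangent to $C$ and nowhere
zero on $C$. Where $\tau x\ne0$, put $p=\tau u/\tau x$ and $q=\tau p/\tau x$.
Partition $C$ according to:
\begin{itemize}
\item the signs of $\tau x$ and $\tau u$;
\item if $\tau x\ne0$, whether $(x,u,p)$ is above, below or in $U_k$;
\item in the last case, the sign of $G_k(x,u,p)-q$.
\end{itemize}
The pieces form $(k-1)$-families, with $\eps$ as one more parameter. By
induction, they have a bounded number of components.

On a component where $\tau x=0$, the function $\Theta_1$ is constant or strictly
monotone. Any other component is a point or an arc parameterized by $x$. On such
an arc $u=b(x)$, $p=b'$ and $q=b''$, so Lemma \ref{lem:two} applies. Thus $C$ is a
union of a bounded number of connected sets on each of which $\Theta_1$ has
constant sign. On each of them the argument of $\Theta$ varies by at most $\pi$.
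This bounds the winding number, independently of all parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sturm}]
We use Wilkie's theorem of the complement \cite{W}, in the form given by
Karpinski and Macintyre \cite{KM}. Let $\WW$ be a collection of subsets of the
spaces $\R^n$ which contains the semialgebraic sets and is stable under finite
intersections, products and linear images. Suppose that, for each $A\subset\R^n$
in $\WW$:
\begin{enumerate}
\item the affine sections of $A$ have a bounded number of components;
\item there is $m\ge n$ such that, for every $N$, the set $A$ is the projection of
the zero set of a $C^N$ function $\R^m\to\R$ whose graph is in $\WW$.
\end{enumerate}
Then $\WW$ is contained in an o-minimal structure.

Let $\WW$ consist of the sets
\[
A=\{y\in\R^n:\exists t\ (\Gamma_1(t_1),\dots,\Gamma_k(t_k),y)\in X\},
\]
with $X$ definable in $\RR_1$ and any $k\ge0$ Sturm functions. The stability
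properties are clear, and (1) follows from Proposition \ref{prop:unif}.

For (2), write $X$ by $(*)$ as the projection of the zero set of a $C^N$ function
$\Psi$, with one more variable $y_0$. Proposition \ref{prop:unif} with $k=1$,
applied to a $C^N$ cell decomposition for $G_j$, splits $I_j$ into finitely many
points and open intervals, with $\Gamma_j$ of class $C^N$ on each interval. Each
piece is the image of $\R$ by a semialgebraic analytic map $\theta_j$. Take the
product, over all choices of pieces, of the functions
\[
\Psi\big(\Gamma_1(\theta_1(t_1)),\dots,\Gamma_k(\theta_k(t_k)),y,y_0\big).
\]
This is a $C^N$ function on $\R^{n+k+1}$ with graph in $\WW$, and its zero set
projects onto $A$. Finally, $\WW$ contains the sets definable in $\RR_1$ and the
graphs of all Sturm functions.
\end{proof}

\section{Comparison with a definable linear equation.}\label{sec:potential}

We prove Proposition \ref{prop:B}. Let $\g$ be twisted and satisfy
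\eqref{eq:slow}, and put $E=H\gen\g$. We assume, for a contradiction:
\begin{equation}\label{eq:absurd}
\text{if $Q_0\in H$ and $Q_0\le Q_u$ for a generator $u$, then $Q_0$ does not
generate oscillation.}
\end{equation}
In this section, the variable $x$ is left implicit in $H$-definable functions.

For $h>0$, put $\sigma(h)=\frac12(h^\dagger)'-\frac14(h^\dagger)^2$. A direct
computation gives
\begin{equation}\label{eq:id}
z'+z^2=-\sigma(h)+hS'+h^2S^2\qquad\text{for }z=-h^\dagger/2+hS .
\end{equation}
Let $\ell\in\LL$. The germ $\sigma(\ell')+\ell'^2$ generates oscillation, the
corresponding equation having the solution $\ell'^{-1/2}\cos\ell$. So
\eqref{eq:absurd}, together with twistedness and \eqref{eq:id} for $S=0$, gives
\begin{equation}\label{eq:crit}
0<Q_u-\sigma(\ell')<\ell'^2\qquad\text{for all generators $u$ and all
$\ell\in\LL$.}
\end{equation}
We write $\mu_\ell=\ell''/\ell'$ and
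\[
I=\{e\in E: e\preceq\ell'\text{ for all }\ell\in\LL\},\qquad
J=\{e\in E: e\preceq\ell'/\ell^2\text{ for some }\ell\in\LL\}.
\]
Replacing $\ell$ by $\sqrt\ell$ shows that $\preceq$ can be replaced by $\prec$ in
both definitions. We have $J\subset I$. By \eqref{eq:slow}, every $e\prec1$ in $E$
satisfies $|e|\le1/\ell$ for some $\ell\in\LL$. Hence $J$ contains the derivatives
of the bounded elements of $E$, and $eI\subset J$ for $e\prec1$.

A \emph{gap} is a positive element of $I\setminus J$. If $h$ is a gap, then
$I=\{e\preceq h\}$ and $J=\{e\prec h\}$.

\begin{claim}\label{cl:1}
There are no generator $u$, $Q_0\in H$ and $e\in J$ with $|Q_u-Q_0|\le e^2$.
\end{claim}

\begin{proof}
We may take $e=\ell'/\ell^2$. By \eqref{eq:absurd}, $Q_0-e^2$ does not generate
oscillation. By Lemma \ref{lem:pert} applied twice, neither does $Q_0+e^2$. So
$z'+z^2+Q_u\le0$ for some $z$ in a base field, and $\g$ is not twisted.
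\end{proof}

\begin{claim}\label{cl:2}
The field $E$ contains a gap.
\end{claim}

\begin{proof}
Fix a generator $u_0$ and put $u=Q_{u_0}$. By Claim \ref{cl:1}, $u\notin H$. So $u$
is a generator, with $u''=G(u,u')$. Let $\ell\in\LL$. The germ
$(u-\sigma(\ell'))/\ell'^2$ is bounded by \eqref{eq:crit}, so its first two
derivatives with respect to $\ell$ tend to $0$. This gives $c_1,c_2,c_3\in H$,
depending on $\ell$, with
\[
|u'-2\mu_\ell u+c_1|\le\ell'^3,\qquad
|G(u,u')-5\mu_\ell u'+c_2u+c_3|\le\ell'^4 .
\]

Suppose first that $|u'-f(u)|^{1/3}\in J$ for some $H$-definable $f$. Then
$|f(u)-2\mu_\ell u+c_1|\le2\ell'^3$. By Claim \ref{cl:1}, Lemma \ref{lem:mv} applies
over $H$ with $t=u$ and $\rho=\ell'^2/\ell^4$. It gives
$f_u-2\mu_\ell\preceq\ell'\ell^4$, and we put $z=-f_u/4$.

If there is no such $f$, Lemma \ref{lem:mv} applies over $H\gen u$ with $t=u'$ and
$\rho=\ell'^3/\ell^6$. It gives $G_v-5\mu_\ell\preceq\ell'\ell^6$, and we put
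$z=-G_v/10$.

In both cases $z\in E$ and $z+\mu_\ell/2\preceq\ell'\ell^6$ for all $\ell\in\LL$.
Applying this to $\ell^{1/7}$ yields $z+\mu_\ell/2\preceq\ell'$. By \eqref{eq:id}
with $h=\ell'$ and by \eqref{eq:crit}, the positive germ $z'+z^2+Q_{u_0}$ is
$O(\ell'^2)$ for all $\ell$. So its square root is in $I$. It is not in $J$, by
Lemma \ref{lem:pert} and twistedness.
\end{proof}

Let $h$ be any gap, and put $\nu=h^\dagger$, $P=\sigma(h)$. Since
$\ell^{-2}\prec h/\ell'\prec1$, we have $|\nu-\mu_\ell|\le2\ell^\dagger$. With
\eqref{eq:id}, this gives
\begin{equation}\label{eq:nu}
\nu-\mu_\ell\prec\ell',\qquad P-\sigma(\ell')\prec\ell'^2
\qquad(\ell\in\LL).
\end{equation}
For any generator $u$, the last paragraph of the preceding proof applies to
$z=-\nu/2$. It shows that $(Q_u-P)^{1/2}$ is a gap, that is,
\begin{equation}\label{eq:C}
Q_u=P+(C+o(1))h^2\qquad\text{for a real number }C=C_u>0 .
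\end{equation}
By Claim \ref{cl:1}, $h\notin H$. Thus $H$ contains no gap.

Fix a gap $h$. It is a generator, and we let $C=C_h$. Write $P=P(h,\nu)$ as an
$H$-definable function of the basis $(h,\nu)$, and put $S=P_\nu/h$. From
$h''=\frac32h'^2/h+2hP(h,h'/h)$ we compute
\[
Q_h=P+hS'-h^2S^2-2hP_h .
\]
Since $S$ or $1/S$ is bounded, $S'\prec h(1+S^2)$. So \eqref{eq:C} gives
\begin{equation}\label{eq:Ph}
-2P_h/h\sim C+S^2 .
\end{equation}

We need two facts about an $H$-definable function $f$ of one variable and an
integer $j\ge0$.
\begin{enumerate}
\item[(i)] If $f(h)\prec h^{j+1}$, then $f_h(h)\prec h^j$. Indeed,
$|f(h)/h^{j+1}|\le1/\ell$ for some $\ell\in\LL$, and Lemma \ref{lem:mv} applies to
this quotient with $\rho=h/2$.
\item[(ii)] If $f_h(h)\prec h^j$, then $f(h)\in H+o(h^{j+1})$. Indeed, a bound
$|f_h(t)|\le t^j/\ell$ holds on some interval $[h_1,h]$ with $0<h_1\in H$, and the
mean value theorem applies.
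\end{enumerate}

\begin{claim}\label{cl:3}
We have $\nu-f\succ h$ for every $f\in H\gen h$.
\end{claim}

\begin{proof}
Otherwise, after adding a real multiple of $h$ to $f$, we have $\nu-f(h)\prec h$.
Then $|f(h)-\mu_\ell|\le\ell'$ for all $\ell$, so $hf_h\in I$ by Lemma
\ref{lem:mv}. Thus $f_h$ has a real limit $c$. By (ii), $\nu=f_0+(c+k)h$ with
$f_0\in H$ and $k\prec1$. As $k'\prec h$, we obtain
\[
P=\tfrac12\nu'-\tfrac14\nu^2=P_1+(c^2/4+o(1))h^2,\qquad
P_1=\tfrac12f_0'-\tfrac14f_0^2\in H .
\]
So the function $P$ is $C^1$ near the point $(h,\nu)$ and, for some $\ell\in\LL$,
this point satisfies
\[
|\nu-f_0-ch|\le\frac h\ell,\quad
\Big|P-P_1-\frac{c^2h^2}4\Big|\le\frac{h^2}\ell,\quad
\Big|\frac{2P_h}h+C+S^2\Big|\le\frac{C+S^2}\ell .
\]
Since $H\gen h$ is an elementary substructure of $E$, the same holds at a point
$(h,g(h))$ with $g$ an $H$-definable function. At that point, (i) gives
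$g_h=c+o(1)$ and $P_h+P_\nu g_h=(c^2/2+o(1))h$. With the third inequality, this
yields $C+(S-c)^2\prec1+S^2$, which is absurd.
\end{proof}

\begin{claim}\label{cl:4}
There is $P_0\in H$ with $P=P_0-(C/4+o(1))h^2$.
\end{claim}

\begin{proof}
By Claim \ref{cl:3}, Lemma \ref{lem:mv} applies over $H\gen h$ with $t=\nu$ and
$\rho=h$. From \eqref{eq:nu} we get $hP_\nu\preceq\ell'^2$ for all $\ell$. So $S$
has a real limit $S_0$. By \eqref{eq:Ph}, $P_h/h$ tends to $-a$, where
$a=(C+S_0^2)/2$. Hence $(h,\nu)$ belongs to an $H$-definable open cell of $E^2$ on
which $P$ is $C^1$ and, for some $\ell\in\LL$,
\[
|P_\nu/h-S_0|\le1/\ell,\qquad|P_h/h+a|\le1/\ell .
\]

By Claim \ref{cl:3}, the distances from $\nu$ to the ends of the fiber of this
cell over $h$ are not in $I$. So, for some $\ell_1\in\LL$, the fiber contains
$Z=[\mu_{\ell_1}-\ell_1',\mu_{\ell_1}+\ell_1']$. The endpoints of $Z$ are in $H$,
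so the cell contains $[h_1,h]\times Z$ for some positive $h_1\in H$, and
$h_1\prec h$. As $h^2/h_1\notin I$, there is $\ell_2\in\LL$ with
$h_1\ell_2'\prec h^2$ and $\ell_2'\prec\ell_1'$. By \eqref{eq:nu}, the points
$\mu_{\ell_2}$, $\nu$ and $\nu+h$ belong to $Z$.

Put $P_0=P(h_1,\mu_{\ell_2})\in H$. The mean value theorem, applied first in the
second variable and then in the first, gives
\[
P(h,t)=P_0-ah^2/2+o(h^2)\qquad\text{for }t=\nu\text{ and for }t=\nu+h .
\]
On the other hand, $P(h,\nu+h)-P(h,\nu)=(S_0+o(1))h^2$. So $S_0=0$ and $a=C/2$.
\end{proof}

We can now conclude. By \eqref{eq:C} and Claim \ref{cl:4}, $Q_h>P_0$. By
\eqref{eq:absurd}, there is $z$ in a base field $K$ with $z'+z^2+P_0=0$. Write
$z=-\nu/2+hT$ with $T\in K\gen\g$. By \eqref{eq:id},
\[
-T'/h=T^2+C/4+o(1).
\]
Put $\theta=T-\lim T$ if $T$ is bounded, and $\theta=-1/T$ otherwise. Then
$\theta\to0$ and $\theta'\le-ch$ for a real $c>0$. For a large integer $N$, the
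germ $\tilde z=-\nu/2+Nh\theta$ satisfies
\[
\tilde z'+\tilde z^2+Q_h\le(C-Nc+o(1))h^2<0 .
\]
This contradicts twistedness and proves Proposition \ref{prop:B}. \qed

\section{From oscillation of the variational equation to interlacement.}
\label{sec:sturm}

We prove Proposition \ref{prop:C}. In the coordinates $(x,u,v=\xi u)$, take a
definable open cell $U$, adapted to $\xi$, in which the pencil lies. We choose it
so that $G$ is $C^2$ and $Q_u\ge Q_0$ on $U$.

Suppose that two distinct members of the pencil are not interlaced. By Lemma
\ref{lem:inv}(b), their $u$-coordinates satisfy $u_1<u_2$ for large $x$. Choose an
interval $[x_0,x_1]$, with $x_0$ large, on which a nonzero solution of
$y''+Q_0y=0$ has two zeros. Choose a compact $Y\subset U$ containing the $1$-jets
of $u_1,u_2$ over $[x_0,x_1]$, whose projection contains the region between their
graphs. Take the corresponding $f,g$, and let $\tilde G$ be the truncation of $G$.
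Over that region it is bounded and Lipschitz.

For $i=0,1$, choose a $C^1$ function $m_i$ on $[u_1(x_i),u_2(x_i)]$, strictly
between $f(x_i,\cdot)$ and $g(x_i,\cdot)$, such that
\begin{equation}\label{eq:m}
\begin{aligned}
m_0(u_1)&<u_1',&\quad m_0(u_2)&>u_2'&\quad&\text{at }x_0,\\
m_1(u_1)&>u_1',&\quad m_1(u_2)&<u_2'&\quad&\text{at }x_1 .
\end{aligned}
\end{equation}
Consider the boundary value problem
\begin{equation}\label{eq:bvp}
y''=\tilde G(x,y,y'),\qquad y'(x_i)=m_i(y(x_i))\quad(i=0,1).
\end{equation}
An \emph{upper solution} is a $C^2$ function $\beta$, with $u_1\le\beta\le u_2$,
such that
\[
\beta''\le\tilde G(x,\beta,\beta'),\qquad
\beta'(x_0)\le m_0(\beta(x_0)),\qquad\beta'(x_1)\ge m_1(\beta(x_1)).
\]
For instance, $u_2$ is one.

\begin{claim}\label{cl:bvp}
For each upper solution $\beta$, problem \eqref{eq:bvp} has a solution with
$u_1\le y\le\beta$.
\end{claim}

\begin{proof}
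We recall the standard argument. Put $\bar y=\max(u_1,\min(y,\beta))$. The Neumann
problem for $y''-y$ is invertible, and the right-hand sides of
\[
y''-y=\tilde G(x,\bar y,y')-\bar y,\qquad y'(x_i)=m_i(\bar y(x_i))
\]
are bounded. So this problem has a solution, by Schauder's theorem. At a positive
maximum of $y-\beta$ we have $y'=\beta'$; at an endpoint, this follows from the
boundary conditions. Then $(y-\beta)''\ge y-\beta>0$ there, which is impossible.
So $y\le\beta$, and likewise $y\ge u_1$.
\end{proof}

The solutions of \eqref{eq:bvp} between $u_1$ and $u_2$ thus form a nonempty
compact subset of $C^1([x_0,x_1])$. Let $y$ minimize $\int_{x_0}^{x_1}y$ among
them. We have $y>u_1$ at the endpoints by \eqref{eq:m}, and then everywhere by
uniqueness for the Cauchy problem.

By Lemma \ref{lem:sign}, the signs of $y'-f(x,y)$ and $g(x,y)-y'$ are monotone.
They are positive at both endpoints, hence everywhere. So $(x,y,y')$ stays in $U$
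and $y''=G(x,y,y')$. Let $q\ge Q_0$ be the value of $Q_u$ along this solution.

For a large real $N$, let $\lambda$ be the first eigenvalue and $\chi>0$ a first
eigenfunction of
\[
-\chi''-q\chi=\lambda\chi,\qquad\chi'(x_0)=N\chi(x_0),\qquad
\chi'(x_1)=-N\chi(x_1).
\]
One arch of a solution of $y''+Q_0y=0$, extended by zero, has Rayleigh quotient at
most $0$. It is not a first eigenfunction, since it vanishes somewhere. So
$\lambda<0$. For $N$ large, the positive function
$\phi=\chi\exp(\frac12\int G_v)$ therefore satisfies, along $y$,
\[
\phi''-G_v\phi'-G_u\phi>0,\qquad
\phi^\dagger(x_0)>m_0'(y(x_0)),\qquad\phi^\dagger(x_1)<m_1'(y(x_1)).
\]
Hence $y-\eps\phi$ is an upper solution for small $\eps>0$. Claim \ref{cl:bvp} now
contradicts the minimality of $y$. This proves Proposition \ref{prop:C} and
completes the proof of Theorem \ref{th:main}. \qed

\section{Flat contact without regular separation.}\label{sec:flat}

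Until the final example, $\RR$ is polynomially bounded, with field of exponents
$\Lambda$. Theorem \ref{th:flat} rests on two propositions.

\begin{proposition}\label{prop:nonreg}
A non-oscillating solution which does not have regular separation is definable in
$\RR^*$.
\end{proposition}

\begin{proposition}\label{prop:nonosc}
Let $\g$ be a non-oscillating solution which is not definable in $\RR$. Then every
solution $\delta$ having flat contact with $\g$ is non-oscillating.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:flat}]
If one of $\g,\delta$ has regular separation, the other belongs to its pencil and
Theorem \ref{th:main} applies. Otherwise $\g$ is not definable in $\RR$, so
$\delta$ is non-oscillating by Proposition \ref{prop:nonosc}. Both are then
definable in $\RR^*$ by Proposition \ref{prop:nonreg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonreg}]
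We may assume that the rank is $2$. The field of the solution contains an element
larger than all powers of $x$. Take it as independent variable, as in Section
\ref{sec:proof}. After renaming, we have a solution $\g$ of rank $2$ such that
$E=H\gen\g$ contains an element $w$ with $1\prec w\prec x^\eps$ for all $\eps>0$.
It suffices to show that $\g$ is not twisted. Suppose that it is.

Put $\partial=x\,d/dx$ and $V=\{e\in E:e\prec x^\eps\text{ for all }\eps>0\}$. The
ring $V$ is stable under $\partial$. The element $k=\partial w$ is a unit of $V$,
since $w$ is unbounded. As $(w,k)$ is a basis, $\partial k=M(x,w,k)$ with $M$
definable and $C^1$ on an open cell.

Let $(a,b)\in H^2$ lie in this cell, and put $c=M(x,a,b)$. At this point,
$xM_x=\partial c-M_w\partial a-M_k\partial b$. Since $\partial e\prec1+e^2$ for all
$e\in H$, the function
\[
\frac{|xM_x|}{(1+|M_w|+|M_k|)(1+w^2+k^2+M^2)}
\]
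is $o(1)$ at every point of the cell with coordinates in $H$. Its supremum on the
cell is thus an element of $H$ tending to $0$, so it is bounded by a negative
power of $x$. Hence, along $\g$,
\[
|xM_x/k|\le x^{-2\eps}(1+|M_w|+|M_k|)\qquad\text{for some }\eps>0 .
\]

Put $\hat R(r)=x^2R_w(r/x)=\partial r+r^2-M_kr-M_w$ and $s=\partial k/k\in V$.
Differentiating $\partial k=M$ gives $\hat R(s)=xM_x/k$. It follows first that
$M_w\in(1+|M_k|)V$, and then that $|\hat R(s)|\le x^{-\eps}(1+|M_k|)$.

Choose a rational $\alpha\in(0,\eps)$ such that $D=2s-M_k-\alpha$ does not tend to
$0$. Then $1+|M_k|\in DV$, and
\[
\hat R(s\pm x^{-\alpha})=\hat R(s)\pm x^{-\alpha}D+x^{-2\alpha}
\sim\pm x^{-\alpha}D .
\]
One of these two values is negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonosc}]
We use the Wilkie inequality \cite[\S5]{vdD}: in an elementary extension of $\RR$
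of rank $d$, the nonzero elements modulo $\asymp$ form a $\Lambda$-vector space of
dimension at most $d$.

Suppose that $\delta$ oscillates. By Lemma \ref{lem:basic}(a), there are
$a_1,a_2\in H$ such that neither $\delta_1-a_1$ nor $\delta_2-a_2$ has an ultimate
sign. These germs have arbitrarily large zeros. As $\g$ is non-oscillating, each
$\g_i-a_i$ is flat. After a translation, $a_1=a_2=0$, so $\g$ and $\delta$ are
flat. Up to permuting the coordinates and changing their signs, $\g=(u,v)$ with
$u>0$ and $|v|\le u$. Put $E_1=H\gen u$ and $E=H\gen\g$. By the Wilkie inequality,
each nonzero element of $E_1$ is $\sim cx^au^b$ with $c\in\R$ and $a,b\in\Lambda$.

\emph{The solution $\delta$ spirals around $0$.} If the curve $y=0$ lies in
$\Omega$, then $F(x,0)=\g'+(F(x,0)-F(x,\g))$ is flat and definable, hence zero. So
in all cases $\delta$ avoids $0$. For $n$ large, each half-axis
$\{y_1=0,\ 0<\pm y_2<x^{-n}\}$ is ultimately outside $\Omega$, or inside $\Omega$
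with $f_1$ of constant sign. If $\delta$ met one on which $f_1=0$, it would stay in
it. So $\delta$ crosses one of them infinitely often, always in the same
direction. It spirals, say counterclockwise.

Let $f\in E_1$ with $|f|\le2u$. For $n$ large, the surface
$\{y_2=f(x,y_1),\ 0<y_1<x^{-n}\}$ is ultimately outside $\Omega$, or inside
$\Omega$ with $\xi(y_2-f)$ of constant sign. Since $\delta$ crosses it upwards
infinitely often, Lemma \ref{lem:sign} gives
\begin{equation}\label{eq:up}
(u,f)\text{ lies in }\Omega\quad\text{and}\quad\xi(y_2-f)>0\text{ along }(u,f).
\end{equation}

No $f\in E_1$ satisfies $v-f\prec u^N$ for all $N$. Otherwise $(v-f)'$ would also
be smaller than all positive elements of $E_1$, and the continuity of $F$ would
give $\xi(y_2-f)=0$ along $(u,f)$. Thus $v\notin E_1$. Moreover $E_1$ is cofinal in
$E$: if $z>E_1$, then $v$ is an $E_1$-definable function of $z$, whose limit at
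$+\infty$ would be such an $f$.

Any $z\in E\setminus E_1$ can replace $v$ as a coordinate. Write $z'=Z(z)$ and
$u^\dagger=\kappa(z)$, with $E_1$-definable functions $Z,\kappa$. We say that a
property holds for $e$ \emph{close to $z$} if it holds on an interval around $z$
with endpoints in $E_1$. The value of $\xi(z-e)$ on the surface $z=e$ is
\[
n(e)=Z(e)-e_x-\kappa(e)\,ue_u .
\]
By \eqref{eq:up},
\begin{equation}\label{eq:same}
n(e)\text{ has one and the same nonzero sign for all $e\in E_1$ close to $z$.}
\end{equation}
We contradict this in two cases.

\emph{Case 1: some $z>0$ in $E$ is not $\asymp x^au^b$ for any $a,b\in\Lambda$.}
Multiply $z$ by a monomial and invert it if necessary. We arrange that $z\succ1$
and that $\theta=z^\dagger/m^\dagger$ has a real limit $c$, where
$m\in\{x,1/u\}$ and one of the following holds:
\begin{itemize}
\item $c>0$ and $c\notin\Lambda$;
\item $c=0$ and $m=x$;
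\item $c=0$, $m=1/u$ and $z\succ x^N$ for all $N$.
\end{itemize}
By the Wilkie inequality, every nonzero element of $E$ is $\asymp x^au^bz^d$ with
$a,b,d\in\Lambda$. So every element tending to $0$ is bounded by
$\min(x,z)^{-\eps}$ for some rational $\eps>0$.

The inequalities $m^\dagger>0$ and $|\theta-c|\le\min(x,z)^{-\eps}$ persist close
to $z$. As a positive rational $c'\ne c$ tends to $c$, the element $e=m^{c'}$
becomes arbitrarily close to $z$. Then $n(e)=e\,m^\dagger(\theta-c')$, evaluated at
$z=e$, has the sign of $c-c'$. This contradicts \eqref{eq:same} if $c>0$, and it
shows that the sign in \eqref{eq:same} is negative if $c=0$.

Now let $c=0$. If $m=x$, large integers $N$ are arbitrarily close to $z$, and
$n(N)>0$ because $z'>0$. If $m=1/u$, the powers $x^N$ are arbitrarily close to
$z$, and $n(x^N)>0$ because $xz^\dagger\ge x^\eps$ for some $\eps>0$. Both
contradict \eqref{eq:same}.

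\emph{Case 2: each nonzero element of $E$ is $\sim cx^au^b$.} Every element tending
to $0$ is then bounded by a negative power of $x$. So a relation $g(z)\sim e_0$,
with $g$ definable over $E_1$ and $e_0\in E_1$, persists close to $z$. For
$e\in E_1$ close to $z$, put $w_e=z-e$. The mean value theorem gives
\[
n(e)/w_e=w_e^\dagger-(1+o(1))Z_z+(1+o(1))\kappa_z\,ue_u .
\]
If $w_e\sim cx^au^b$, put $\tilde e=e+2cx^au^b$. Then $w_{\tilde e}\sim-w_e$, so
$w_{\tilde e}^\dagger-w_e^\dagger\prec1/x$. Since $w_{e+cx^au^b}\prec w_e$ for every
$e$, the element $\tilde e$ is arbitrarily close to $z$ when $e$ is close enough.
By \eqref{eq:same}, the quotients $n(e)/w_e$ and $n(\tilde e)/w_{\tilde e}$ have
opposite signs.

Let $\eta\in\{\kappa,1/x\}$. Suppose that $w_e^\dagger\preceq\eta$, and that
$\kappa_zue_u$ and $\kappa_zu\tilde e_u$ are $o(\eta)$. The opposite signs force
$w_e^\dagger-Z_z\prec|\eta|+|Z_z|$, and hence
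\begin{equation}\label{eq:exp}
w_e^\dagger-Z_z\prec\eta .
\end{equation}

Take first $z=v-e_0$, with $e_0\in E_1$ so close to $v$ that $z\kappa_z\prec\kappa$;
this is possible by the mean value theorem. For $e\in E_1$ we have $ue_u\preceq e$,
by Lemma \ref{lem:mv} applied to $e/(x^au^b)$. So \eqref{eq:exp} holds with
$\eta=\kappa$ for all $e$ close to $z$. Therefore the exponent $b$ in
$w_e\asymp x^au^b$ is the same for all $e$ close to $z$.

Now replace $z$ by $(z-e_1)/u^b$, with $e_1$ close enough to $z$. Then $w_e$ is
$\asymp$ a power of $x$ for all $e\in E_1$ close to $z$. Each such $e$ differs by a
flat germ from $\lim_{y_1\to0^+}e(x,y_1)\in H$. So $H$ has elements $e$ arbitrarily
close to $z$. For these, $\tilde e\in H$ and $e_u=\tilde e_u=0$, so \eqref{eq:exp}
holds with $\eta=1/x$. Thus the exponent $a$ in $w_e\sim cx^a$ does not depend on
$e$. But replacing $e$ by $e+cx^a$ lowers it. This contradiction ends the proof.
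\end{proof}

The following consequence answers, for pencils with a non-degenerate formal axis
and at least two trajectories, the question on separated pencils left open in
\cite{LSS2}. The terminology is that of \cite[\S4]{LMS}.

\begin{corollary}
Consider an integral pencil with non-degenerate formal axis of an analytic vector
field at $(\R^3,0)$. Assume that its trajectories do not oscillate with respect to
subanalytic sets. If two distinct trajectories of the pencil are not interlaced,
then the germs of all its trajectories are definable in the o-minimal structure
$(\R_{\rm an})^*$.
\end{corollary}

\begin{proof}
By \cite[Lemma 4.2]{LMS} and its proof, in a suitable analytic chart the
trajectories are solutions of one subanalytic system, with pairwise flat contact.
Suppose that one of them, $\g$, is not definable in $(\R_{\rm an})^*$. It has
regular separation by Proposition \ref{prop:nonreg}, so all of them belong to
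$\PP(\g)$. By Theorem \ref{th:main}, they are pairwise interlaced.
\end{proof}

\begin{example}\label{ex}
In $\R_{\exp}$, let $F=0$ for $y_1<e^{-x}/2$, and
$F=(-y_1-y_2,\ y_1-y_2-2e^{-x})$ for $y_1>e^{-x}/2$. The solutions $\g=0$ and
$\delta=e^{-x}(2+\cos x,\sin x)$ have flat contact, and $\g$ is non-oscillating.
They are not interlaced, and $\mathcal F(x,\g,\delta)$ is not a Hardy field. So
Theorem \ref{th:flat} fails without polynomial boundedness, and flat contact cannot
replace membership in the pencil in Theorem \ref{th:main}.
\end{example}

\end{document}
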